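\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gr}{gr}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\mcF}{\mathcal{F}}

\begin{document}

\title{Cohomology Rings and the Bloch--Kato Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Blumer and Quadrelli about two families of
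variations of Demu\v skin groups: every group in the first family is
Bloch--Kato, and no group in the second is. We then consider the finitely
generated maximal pro-$p$ Galois groups of fields containing a primitive
$p$-th root of unity (a fourth root if $p=2$), and prove that the
cohomology ring of such a group forces the Bloch--Kato property only when
the group is free or Demu\v skin. Each of the others shares its cohomology
ring, its graded Lie algebra and an arbitrarily deep finite quotient with
a group which is not Bloch--Kato. Along the way we construct one-relator
groups in which quadraticity first fails at an arbitrarily large index.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The norm residue theorem of Rost and Voevodsky \cite{Vo} implies that the
maximal pro-$p$ Galois group of a field containing a primitive $p$-th root
of unity has a quadratic mod $p$ cohomology ring. The same is then true of
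all its closed subgroups, and pro-$p$ groups with this hereditary property
are called \textsl{Bloch--Kato} \cite{Q}. Quadraticity of a single group
can often be read off from a presentation, but the hereditary property
involves infinitely many subgroups and is much harder to decide. For
graded Lie algebras this difficulty disappears. Blumer \cite{Bl} proved
that the analogous property is equivalent to a condition, universal
Koszulity, on the cohomology ring of the Lie algebra itself. Our aim is to
determine how much of this survives for groups. Most of the work takes
place in finite covers of $2$-complexes, where we look for a $2$-cycle on
which all cup products vanish.

Let $p$ be a prime, and put $\bfp=p$ if $p$ is odd and $\bfp=4$ if $p=2$.
An integer $q$ is \textsl{admissible} if it is $0$ or a power of $p$
divisible by $\bfp$. For such a $q$ and $d\ge1$ we write
\[
r_{q,d}=x_1^q[x_1,y_1]\cdots[x_d,y_d],\qquad
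D_{q,d}=\langle x_1,y_1,\dots,x_d,y_d\mid r_{q,d}\rangle .
\]
The pro-$p$ group $D_{q,d}$ is a Demu\v skin group. In \cite{BQ} Blumer
and Quadrelli introduced two families of variations of it, both with
$d\ge 2$. The family $\mcF_1$ consists of the groups
\[
\langle x_1,y_1,\dots,x_d,y_d\mid [x_1^q,y_1][x_2,y_2]\cdots[x_d,y_d]\rangle
\]
with $q\neq0$ admissible. The family $\mcF_2$ consists of the groups
\[
\langle x_1,y_1,\dots,x_d,y_d\mid r_{q,d},\ [z_1,z_2]\rangle ,
\]
where $q$ is admissible and $z_1,z_2$ are generators taken from two
different pairs $\{x_i,y_i\}$. They showed that these groups are not
maximal pro-$p$ Galois groups of fields containing a primitive $\bfp$-th
root of unity, although their cohomology is universally Koszul and, for
odd $p$, their Lie algebras are Bloch--Kato. The open subgroups which they
examined all have quadratic cohomology, and they asked whether the groups
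themselves are Bloch--Kato \cite[Question~1.5]{BQ}. Our first result
settles this:

\begin{thm}{\rm \textbf{(\ref{t:families})}}
Every group in $\mcF_1$ is Bloch--Kato. Every group in $\mcF_2$ has a
subgroup $U$ of index $p^3$ such that $H^2(U)$ is not spanned by cup
products of classes of degree one.
\end{thm}

Blumer and Quadrelli also ask whether a group with quadratic cohomology
and a Bloch--Kato Lie algebra must be Bloch--Kato. In cohomological
dimension at least three a negative answer can already be extracted from
the literature. For odd $p$ a uniform group has an abelian Lie algebra and
exterior cohomology \cite{Lz}, while by \cite{Q} very few uniform groups
are Bloch--Kato. This says nothing about dimension two, which is the
setting of \cite{BQ}. There the family $\mcF_2$ gives counterexamples, and
the next result gives many more. We write $G_{(n)}$ for the terms of the
Zassenhaus filtration of $G$.

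\begin{prop}{\rm \textbf{(\ref{p:deform})}}
Let $\Gamma$ be the free pro-$p$ product of $D_{q,d}$ with either $\bbZ_p$
or $D_{q',d'}$, and let $n\ge3$. By altering only the relator $r_{q,d}$
one can obtain a group $G$ which is not Bloch--Kato, but which satisfies
$H^*(G)\cong H^*(\Gamma)$ and $G/G_{(n)}\cong\Gamma/\Gamma_{(n)}$.
\end{prop}

One consequence is that no bound on the index suffices to test the
Bloch--Kato property, even for groups with three generators and one
relation:

\begin{cor}{\rm \textbf{(\ref{c:index})}}
For every $k$ there is a pro-$p$ group with three generators and one
relation which is not Bloch--Kato, although all its subgroups of index at
most $p^k$ have quadratic cohomology.
\end{cor}

Finally we give a complete answer for the cohomology rings of finitely
generated Galois groups. Let $G_K(p)$ denote the Galois group of the
maximal $p$-extension of a field $K$, and let $\gr G$ denote the
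restricted Lie algebra of the Zassenhaus filtration of $G$.

\begin{thm}{\rm \textbf{(\ref{t:galois})}}
Let $K$ contain a primitive $\bfp$-th root of unity, and assume that
$\Gamma=G_K(p)$ is finitely generated. If $\Gamma$ is free or Demu\v skin,
then every pro-$p$ group with the same cohomology ring is Bloch--Kato.
Otherwise, for every $n$, there is a pro-$p$ group $G$ which is not
Bloch--Kato and satisfies
\[
H^*(G)\cong H^*(\Gamma),\qquad \gr G\cong\gr\Gamma,\qquad
G/G_{(n)}\cong\Gamma/\Gamma_{(n)} .
\]
\end{thm}

The first assertion is classical. The second uses Efrat's elementary type
conjecture \cite{Ef}, recently proved by Pstr\k{a}gowski \cite{Ps}, and it
is the only result of the paper which does so. We do not treat fields
without $\sqrt{-1}$ when $p=2$.

General references are \cite{NSW,Se} for the cohomology of pro-$p$ groups
and \cite{DDMS} for the Zassenhaus filtration. In \S2 we compare the
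cohomology of an open subgroup with that of a finite complex, and derive
the criterion for non-quadraticity used in most of the paper. The families
$\mcF_1$ and $\mcF_2$ are treated in \S3. In \S4 we deform free products
with a Demu\v skin factor, and in \S5 we turn to Galois groups.

Homology and cohomology have coefficients in $\bbF_p$ unless others are
shown. Presentations and free products are taken in the category of
pro-$p$ groups, but our relators are always finite words. We use the
convention $[u,v]=u^{-1}v^{-1}uv$. Groups act on sets from the right, so
that a word, read from left to right, describes a path.

\section{Preliminaries}
\label{s:prelim}

A graded algebra is \textsl{quadratic} if it is generated in degree one
and its ideal of relations is generated in degree two. All our
counterexamples fail this condition at the first opportunity, so we
introduce the following term.

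\begin{definition}
A pro-$p$ group is \textsl{defective} if it has an open subgroup $U$ such
that $H^2(U)$ is not spanned by cup products of classes in $H^1(U)$.
\end{definition}

A defective group is not Bloch--Kato.

For an abstract or pro-$p$ group $G$, the subgroup $G_{(n)}$ consists of
the elements $g$ such that $g-1$ lies in the $n$-th power of the
augmentation ideal of the (completed) group algebra over $\bbF_p$.
Homomorphisms respect this filtration, and $G_{(p^m)}$ contains all
$p^m$-th powers. In particular $g^q\in G_{(3)}$ when $q$ is admissible.

Let $F$ be the abstract free group on $x_1,\dots,x_d$. An element of
$F_{(2)}$ has a \textsl{quadratic part}, namely the term of degree two in
its expansion under $x_i\mapsto1+X_i$, with coefficients in $\bbF_p$. It
depends only on the class of the element modulo $F_{(3)}$. In this paper a
presentation $\langle x_1,\dots,x_d\mid r_1,\dots,r_k\rangle$, with
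$k\ge1$ and $r_i\in F_{(2)}$, is called \textsl{mild} if the following
holds for some ordering of the variables. The quadratic parts of the $r_i$
are nonzero, their lexicographically largest monomials are distinct, and
no variable is both the first letter of one of these monomials and the
second letter of one of them.

This is Anick's criterion \cite{An} for mildness in the sense of Labute
\cite{La2}. We need the following consequence, proved for all $p$ by
Forr\'e \cite{Fo}; the description of the cup product is
\cite[3.9.13]{NSW}.

\begin{lemma}
\label{l:mild}
If $G$ has a mild presentation with $d$ generators and $k$ relators, then
$\cd G=2$, $\dim H^1(G)=d$ and $\dim H^2(G)=k$. The ring $H^*(G)$ is
determined by the quadratic parts of the relators.
\end{lemma}

Now let $X$ be a finite connected $2$-complex and $G$ the pro-$p$
completion of $\pi_1X$. For an open subgroup $U$ of $G$, let $X_U$ be the
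finite cover of $X$ corresponding to the preimage of $U$ in $\pi_1X$.

\begin{lemma}
\label{l:cover}
The natural ring homomorphism $H^*(U)\to H^*(X_U)$ is bijective in degree
one and injective in degree two. It is an isomorphism if $X$ is the
complex of a mild presentation.
\end{lemma}

\begin{proof}
Since $U$ is subnormal of $p$-power index, it is the pro-$p$ completion of
$\pi_1X_U$. This gives the assertion in degree one. A central extension of
$U$ by $\bbF_p$ is a pro-$p$ group, so it splits if its pullback to
$\pi_1X_U$ does. As $H^2(\pi_1X_U)\to H^2(X_U)$ is injective, we obtain
injectivity in degree two.

In the mild case $G$ and $X$ have the same Euler characteristic, by
Lemma~\ref{l:mild}. Both characteristics are multiplied by $[G:U]$ on
passing to $U$ and $X_U$ (see \cite[III.3]{NSW}). Since $\cd U=2$, it
follows that $H^2(U)$ and $H^2(X_U)$ have the same dimension.
\end{proof}

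We shall specify $U$ by letting the generators of a presentation act on a
finite set $\Omega$, in such a way that they generate a transitive
$p$-group and the relators act trivially. Then $U$ is the stabilizer of a
point. The complex $X_U$ has vertex set $\Omega$ and an $x$-edge from
$\omega$ to $\omega x$ for each generator $x$. For each $\omega$ and each
relator $r$ it has a $2$-cell, attached along the path obtained by reading
$r$ from $\omega$.

Next we recall how to compute cup products in a connected $2$-complex $Y$
(cf.\ \cite{Dw}). Let $\pi$ be the fundamental group of the $1$-skeleton
of $Y$, and let $\bbU$ be the group of upper unitriangular $3\times3$
matrices over $\bbF_p$. The group $\bbU$ has exponent $\bfp$ and satisfies
$\bbU_{(3)}=1$. It is a central extension of $\bbF_p^2$ by $\bbF_p$ whose
class is, up to sign, the product of the two coordinate functions.

Given $u,v\in H^1(Y)$, we can lift $(u,v)\colon\pi\to\bbF_p^2$ to a
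homomorphism $\phi\colon\pi\to\bbU$, because $\pi$ is free. The boundary
$\partial e$ of a $2$-cell is a conjugacy class in $\pi$, and $\phi$ sends
it to a central element. The resulting cochain is the obstruction to
lifting $(u,v)$ over $Y$, and so
\begin{equation}
\label{e:cup}
\text{the cochain } e\mapsto\phi(\partial e)\in\bbF_p
\text{ represents } \pm u\cup v .
\end{equation}

\begin{proposition}
\label{p:criterion}
Let $G$ have a mild presentation with complex $X$, let $U$ be open in $G$,
and put $Y=X_U$. Let $\Theta$ be a connected subgraph of $Y$, and let
$e_1,\dots,e_s$, with $s\ge1$, be distinct $2$-cells. Assume that
\begin{enumerate}
\item $\partial e_i$ is the conjugacy class of $\gamma_i\delta_i$, where
$\gamma_i\in\pi_1\Theta$ and $\delta_i\in\pi_{(3)}$;
\item $\sum_i\gamma_i=0$ in $H_1(\Theta,\bbZ/\bfp)$;
\item the image of $H_1(\Theta)\to H_1(Y)$ has dimension at most one.
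\end{enumerate}
Then $H^2(U)$ is not spanned by cup products.
\end{proposition}

\begin{proof}
By (1) and (2) the chain $\xi=\sum e_i$ is a cycle mod $p$. It is nonzero
in $H_2(Y)$, as there are no $3$-cells. Take $u,v\in H^1(Y)$ and $\phi$ as
above. By (3) the group $\phi(\pi_1\Theta)$ is cyclic modulo the center of
$\bbU$. It is therefore abelian, of exponent dividing $\bfp$, and (2)
gives $\prod_i\phi(\gamma_i)=1$. Since $\phi(\delta_i)=1$, formula
\eqref{e:cup} shows that $u\cup v$ vanishes on $\xi$. Thus the cup
products span a proper subspace of $H^2(Y)$, and Lemma~\ref{l:cover}
applies.
\end{proof}

\begin{remark}
\label{r:torus}
Suppose that one of the relators is a commutator $[a,b]$ of two
generators. Its cells over an orbit of $\langle a,b\rangle$ in $\Omega$
form a torus $T\subset Y$, and $H_1(T,\bbZ)$ is the stabilizer in $\bbZ^2$
of a point of the orbit. Conditions (1) and (2) hold for the cells of $T$,
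with $\Theta$ the $1$-skeleton of $T$ and $\delta_i=1$. Hence $G$ is
defective as soon as $H_1(T)\to H_1(Y)$ is not injective.
\end{remark}

\section{Two Variations of a Demu\v skin Group}
\label{s:families}

In this section we prove

\begin{theorem}
\label{t:families}
Every group in $\mcF_1$ is Bloch--Kato. Every group in $\mcF_2$ has a
subgroup $U$ of index $p^3$ such that $H^2(U)$ is not spanned by cup
products of classes of degree one.
\end{theorem}

The two halves rest on a contrast between handles and tori. The complexes
belonging to $\mcF_1$ are assembled from surfaces of positive genus. The
handles of these surfaces persist in every cover, and they supply all the
cup products that are needed. A group in $\mcF_2$ has a torus attached
along two curves of a surface, and in a suitable cover the surface imposes
a linear relation on the homology of one lift of the torus.

We begin with the topological fact behind the first half.

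\begin{lemma}
\label{l:handles}
Let $Y$ be a connected complex obtained from a finite graph by attaching
compact connected orientable surfaces $S_1,\dots,S_k$ of positive genus
along their boundaries. Then $H^*(Y)$ is quadratic.
\end{lemma}

\begin{proof}
Choose a torus with one hole $T_i$ in the interior of each $S_i$, and let
$Y_0$ be the complement of the interiors of the $T_i$. Collapsing
everything outside $T_i$ gives a map from $Y$ to the closed torus
$T_i/\partial T_i$. Let $a_i,b_i\in H^1(Y)$ be the pullbacks of a basis of
the first cohomology of this torus, so that $a_i^2=b_i^2=0$. The space
$Y_0$ has the homotopy type of a graph, because the remainder of each
$S_i$ has a free boundary circle. Hence $H^2(Y,Y_0)\to H^2(Y)$ is
surjective, which says that the products $a_ib_i$ span $H^2(Y)$.

Let $A$ be the algebra generated by $H^1(Y)$ subject only to the relations
of degree two which hold in $H^*(Y)$. Then $A\to H^*(Y)$ is bijective in
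degrees at most two, and it remains to show that $a_ib_iv=0$ in $A$ for
all $i$ and all $v\in H^1(Y)$. The classes $a_i,b_i$ restrict to a basis
of $H^1(T_i)$, so we may write $v=\lambda a_i+\mu b_i+v'$ with $v'$ zero
on $T_i$. Now $b_i$ vanishes on the closure of the complement of $T_i$,
and so $b_iv'=0$. Together with $a_i^2=b_i^2=0$ and $b_ia_i=-a_ib_i$, this
relation of degree two gives $a_ib_iv=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:families} for $\mcF_1$]
Let $G\in\mcF_1$. Its relator has quadratic part $\sum_{i\ge2}[X_i,Y_i]$,
so the presentation is mild and $\cd G=2$. Let $S$ be the orientable
surface of genus $d-1\ge1$ with two boundary circles. Attach these to a
single circle by coverings of degrees $-q$ and $q$, and call the result
$X$. In $\pi_1X$ the boundary circles become $x_1^{-q}$ and
$y_1^{-1}x_1^qy_1$, so $G$ is the pro-$p$ completion of $\pi_1X$.

Let $U$ be open in $G$. A connected finite cover of $S$ has positive
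genus, so $H^*(X_U)$ is quadratic by Lemma~\ref{l:handles}. In particular
$H^2(X_U)$ is spanned by cup products. By Lemma~\ref{l:cover} the map
$H^*(U)\to H^*(X_U)$ is then bijective in degrees at most two, and both
sides vanish in higher degrees. Thus $H^*(U)$ is quadratic. The cohomology
of a closed subgroup is the direct limit of the cohomology of the open
subgroups containing it, and a direct limit of quadratic algebras is
quadratic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:families} for $\mcF_2$]
Write $\{z_1,z_2\}=\{a,b\}$, and let $s$ and $t$ be the generators paired
with $a$ and $b$ respectively. We choose the names so that
$x_1\notin\{b,t\}$, and we take the second relator to be $[a,b]$. The
relator $r_{q,d}$ is a product, in some order, of
\begin{equation}
\label{e:factors}
x_1^q,\qquad [a,s]^{\epsilon},\qquad [b,t]^{\delta},
\end{equation}
and commutators of the remaining generators, where $\epsilon,\delta=\pm1$.
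Order the variables so that the one belonging to $s$ is the largest and
the one belonging to $a$ is the smallest. The largest monomials are then
those corresponding to $sa$ and $ba$, so the presentation is mild.

Let $\Omega=\bbF_p^3$, and define permutations $\alpha,\tau,\sigma$ by
\begin{gather*}
(j,u,v)\alpha=(j,u+1,v),\qquad (j,u,v)\tau=(j+1,u,v),\\
(0,u,v)\sigma=(0,u,v+u),\qquad (j,u,v)\sigma=(j,u,v)\ \text{ for }j\ne0 .
\end{gather*}
Each of them changes every coordinate by a function of the preceding ones,
so they generate a $p$-group. Put $e=-\epsilon\delta$ and let
\[
a\mapsto\alpha,\qquad s\mapsto\tau,\qquad
b\mapsto\sigma^{-1}\alpha^{e}\sigma,\qquad t\mapsto\sigma^{-1}\tau\sigma,
\]
with the remaining generators acting trivially. Since $\alpha$ and $\tau$
commute and have order $p$, each factor in \eqref{e:factors} acts
trivially. The element $b$ acts as translation by $(0,e,0)$ on the planes
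$j\neq0$, and as translation by $(0,e,e)$ on the plane $j=0$. It therefore
commutes with $a$. We have defined a transitive action of $G$, and so a
subgroup $U$ of index $p^3$.

We compute in $H_1(X_U)$. The line $L_j=\{(j,u,0)\mid u\in\bbF_p\}$ is an
orbit of $a$, and $L_j\sigma$ is an orbit of $b$. Let $A_j$ be the cycle
formed by the $a$-edges on $L_j$, let $B_j$ be the cycle formed by the
$b$-edges on $L_j\sigma$, and put
\[
Z_j=\epsilon A_j+\delta B_j .
\]
For $j\ne0$ the line $L_j=L_j\sigma$ is an orbit of $\langle a,b\rangle$.
The homology of the torus over it is the lattice
$\{(m,n)\in\bbZ^2\mid m+en\equiv0 \bmod p\}$, in which $A_j=(p,0)$ and
$B_j=(0,p)$. The vector $(-e,1)$ lies in this lattice, so $B_j=eA_j$
mod $p$. By the choice of $e$,
\begin{equation}
\label{e:Zj}
Z_j=0\qquad\text{for } j\neq0 .
\end{equation}

Next, for $j\ne0$, we add up the boundaries of the cells of $r_{q,d}$ at
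the $p$ points of $L_j$. Every factor of the relator is a loop, so every
factor is read from these same points. As $s$ maps $L_{j-1}$ onto $L_j$,
the word $[a,s]=a^{-1}s^{-1}as$ contributes $A_{j-1}-A_j$. As $t$ maps
$L_{j-1}\sigma$ onto $L_j\sigma=L_j$, the word $[b,t]$ contributes
$B_{j-1}-B_j$. The other commutators contribute nothing.

Let $C$ be the contribution of $x_1^q$. If $x_1$ acts trivially or
$x_1=a$, then $C$ is $q$ times a cycle, and so $C=0$. If $x_1=s$, then $C$
is $q/p$ times the sum of the $s$-cycles through the points of $L_j$. In
every case $C$ is independent of $j$, and $C=0$ if $p=2$, because then
$4\mid q$. We obtain
\begin{equation}
\label{e:step}
Z_{j-1}-Z_j+C=0\qquad\text{for } j\ne0 .
\end{equation}
If $p$ is odd, then \eqref{e:Zj} and the case $j=2$ of \eqref{e:step} give
$C=0$. For every $p$, the case $j=1$ now gives $Z_0=0$.

On the other hand, the plane $j=0$ is a single orbit of
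$\langle a,b\rangle$, with stabilizer $p\bbZ^2$. Hence $A_0$ and $B_0$
form a basis of $H_1(T)$, where $T$ is the torus over this plane. The
relation $Z_0=0$ shows that $H_1(T)\to H_1(X_U)$ is not injective, and we
conclude by Remark~\ref{r:torus}.
\end{proof}

\section{Deforming a Demu\v skin Factor}
\label{s:deform}

\begin{definition}
An \textsl{$n$-deformation} of a finitely generated pro-$p$ group $\Gamma$
is a pro-$p$ group $G$ such that $H^*(G)\cong H^*(\Gamma)$ as graded rings
and $G/G_{(n)}\cong\Gamma/\Gamma_{(n)}$.
\end{definition}

Suppose that $\Gamma$ has a mild presentation and that $n\geq 3$. If we
multiply the relators by words in $F_{(n)}$, the presentation remains
mild, and by Lemma~\ref{l:mild} it defines an $n$-deformation of $\Gamma$.

\begin{proposition}
\label{p:deform}
Let $\Gamma=D_{q,d}*D'$, where $D'$ is $\bbZ_p$ or $D_{q',d'}$, and let
$n\ge3$. There is a word $w\in F_{(n)}$ such that replacing the relator
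$r_{q,d}$ by $r_{q,d}\,w$ produces a defective $n$-deformation of
$\Gamma$.
\end{proposition}

The idea is as follows. A cyclic cover in the direction of $D'$ contains
many copies of the Demu\v skin factor, and we unwrap just one of them. The
word $w$ is chosen so that the relators of the other copies kill the first
homology of the unwrapped copy, while its fundamental cycle survives.

\begin{proof}
Write $r=r_{q,d}$. The obvious presentation of $\Gamma$ is mild, since its
relators involve disjoint sets of generators and have quadratic parts of
the form $\sum[X_i,Y_i]$. Let $z$ be the generator of $D'$ if $D'=\bbZ_p$,
and its generator $y_1$ otherwise.

Let $E$ be the abstract free group on the generators of $D_{q,d}$. The
subgroup $E_{(n)}$ has finite index, so it is generated by finitely many
words $v_1,\dots,v_L$. Let $E'$ be the normal subgroup of $E$ generated by
$r$ and the $v_l$. Then $Q=E/E'$ is a finite $p$-group. We set
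\[
w=\prod_{l=1}^{L}z^{l}v_lz^{-l}\in F_{(n)},
\]
and let $G$ be the resulting $n$-deformation.

Choose a power $N>L$ of $p$, and let $\Omega=\bbZ/N\times Q$. We call the
first coordinate the \textsl{level}. Let $z$ raise the level by one, and
let the other generators of $D'$ act trivially. Let a generator of $E$ act
by right multiplication on $Q$ at level $0$, and trivially at all other
levels. These permutations generate the $p$-group $Q\wr\bbZ/N$. The words
$r$ and $v_l$ act trivially, and so does the relator of $D'$ if there is
one. We obtain a transitive action of $G$ and a cover $Y=X_U$.

Let $\Theta$ be the subgraph formed by the $E$-edges at level $0$. It is
the Cayley graph of $Q$, with fundamental group $E'$. Thus $H_1(\Theta)$
is spanned by the loops obtained by reading $r$ and the $v_l$ from the
vertices $(0,g)$. At a vertex of any other level, the $E$-edges form a
bouquet of circles. Read from such a vertex, the word $r$ is
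null-homologous mod $p$, and each $v_l$ gives an element of $\pi_{(3)}$.

Consider the cell $e_{j,g}$ of the relator $rw$ at the vertex $(j,g)$. Its
boundary consists of $r$ read from $(j,g)$, followed by conjugates of the
loops $v_l$ read from $(j+l,g)$, for $1\le l\le L$. If $j=-l$, the only
one of these loops at level $0$ is $v_l$, because $N>L$. Hence $v_l$, read
from $(0,g)$, is zero in $H_1(Y)$. If $j=0$, the only one at level $0$ is
$r$. Hence $r$, read from $(0,g)$, is zero in $H_1(Y)$ as well. This
proves that $H_1(\Theta)\to H_1(Y)$ is the zero map.

We now apply Proposition~\ref{p:criterion} to $\Theta$ and the cells
$e_{0,g}$, for $g\in Q$. Condition (3) has just been verified. Condition
(1) holds with $\gamma_g$ the loop $r$ read from $(0,g)$. In the sum
$\sum_g\gamma_g$, the coefficient of any $x$-edge is the exponent sum of
$x$ in $r$. This is $0$ or $q$, so (2) holds. Therefore $G$ is defective.
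\end{proof}

\begin{corollary}
\label{c:index}
For every $k$ there is a pro-$p$ group with three generators and one
relation which is not Bloch--Kato, although all its subgroups of index at
most $p^k$ have quadratic cohomology.
\end{corollary}

\begin{proof}
Take $\Gamma=D_{0,1}*\bbZ_p=\bbZ_p^2*\bbZ_p$, with relator $r$. By the
Kurosh subgroup theorem \cite[IV.2]{NSW}, an open subgroup of $\Gamma$ is
a free product of copies of $\bbZ_p^2$ and $\bbZ_p$, and so it has
quadratic cohomology.

The free group $F$ of rank three has only finitely many subgroups $\pi$ of
index at most $p^k$ which are open in its pro-$p$ topology. Each
$\pi_{(3)}$ is again open, so we can choose $n\geq3$ with
$F_{(n)}\subset\pi_{(3)}$ for all of them. Let $G$ be given by
Proposition~\ref{p:deform}, with relator $rw$.

Such a subgroup $\pi$ contains the conjugates of $rw$ if and only if it
contains those of $r$. When it does, the two associated covers have the
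same $1$-skeleton, and the boundaries of corresponding $2$-cells agree
modulo $\pi_{(3)}$. The covers therefore have the same chain complex mod
$p$ and, by \eqref{e:cup}, the same cup products. By Lemma~\ref{l:cover},
every subgroup of index at most $p^k$ in $G$ has the cohomology ring of an
open subgroup of $\Gamma$.
\end{proof}

\begin{example}
If no deep approximation is wanted, a much shorter relator will do. Let
\[
G=\langle x,y,z\mid [x,y]\,z\,x^{-\bfp}z^{-1}\rangle .
\]
This presentation is mild, and $G$ has the cohomology ring of
$\bbZ_p^2*\bbZ_p$. On $\Omega=\bbZ/p\times\bbZ/\bfp$ let $z$ raise the
level, let $y$ act trivially, and let $x$ add $1$ to the second coordinate
at level $0$ only. Let $\Theta$ consist of the $x$-edges and $y$-edges at
level $0$. The cells at level $-1$ kill the $x$-cycle of $\Theta$ in
homology, and the cells at level $0$ make all its $y$-loops homologous.
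Proposition~\ref{p:criterion} applies to the cells at level $0$, and shows
that a subgroup of index $p\bfp$ has non-quadratic cohomology.
\end{example}

\section{The Cohomology Rings of Galois Groups}
\label{s:galois}

Throughout this section $K$ is a field containing a primitive $\bfp$-th
root of unity, and $\Gamma=G_K(p)$ is finitely generated. The cyclotomic
character $\theta$ of $\Gamma$ takes values in $1+\bfp\bbZ_p$.

\begin{theorem}
\label{t:galois}
If $\Gamma$ is free or Demu\v skin, then every pro-$p$ group $G$ with
$H^*(G)\cong H^*(\Gamma)$ is Bloch--Kato. Otherwise, for every $n$, the
group $\Gamma$ has a defective $n$-deformation $G$ with
$\gr G\cong\gr\Gamma$.
\end{theorem}

By \cite[Theorem~1.3]{Ps} the pair $(\Gamma,\theta)$ is of
\textsl{elementary type}. This means that it is built from procyclic
groups and from the maximal pro-$p$ Galois groups of $p$-adic fields, by
forming free products and semidirect products
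$\bbZ_p\rtimes_\theta\Delta$. Every group occurring in the construction is
a closed subgroup of $\Gamma$, and its character is the restriction of
$\theta$. Our hypothesis on $\theta$ excludes the group of order two, and
it ensures that the $p$-adic groups which occur have the form $D_{q,d}$
\cite{La1}. The group $\bbZ_p\rtimes_\theta\bbZ_p$ has the form $D_{q,1}$.
Consequently $\Gamma$ is a free product of finitely many factors of the
following kinds:
\begin{enumerate}
\item[(i)] $\bbZ_p$;
\item[(ii)] $D_{q,d}$;
\item[(iii)] $\bbZ_p\rtimes_\theta\Delta$, where $\Delta$ needs at least
two generators.
\end{enumerate}
In case (iii) the group $\Delta$ is again a free product of this form. By
induction, every nontrivial group of this form maps onto $\bbZ_p$.

Factors of kind (ii) will be handled by Proposition~\ref{p:deform}. For
kind (iii) we need the following two lemmas, in which $n\ge3$.

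\begin{lemma}
\label{l:freebase}
If $\Delta$ is free of rank at least two, then
$\bbZ_p\rtimes_\theta\Delta$ has a defective $n$-deformation.
\end{lemma}

\begin{lemma}
\label{l:nonfreebase}
If $\Delta$ is not free, then $\bbZ_p\rtimes_\theta\Delta$ has a defective
$n$-deformation.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:freebase}]
The image of $\theta$ is procyclic. We may therefore choose a basis
$x_1,\dots,x_k$ of $\Delta$ such that $\theta(x_1)=1+q$ with $q$
admissible, and $\theta(x_i)=1$ for $i\ge2$. Then
\[
\bbZ_p\rtimes_\theta\Delta=\langle t,x_1,\dots,x_k\mid
x_1tx_1^{-1}t^{-1-q},\ [x_2,t],\dots,[x_k,t]\rangle .
\]
The quadratic parts are $[X_i,T]$, so the presentation is mild. Let
$N\ge n$ be a power of $p$, and let $G$ be the $n$-deformation obtained by
multiplying the first relator by $x_2^N$.

Let $G$ act on $\bbZ/N$, with $x_2$ adding $1$ and the other generators
acting trivially. The cells of $[x_2,t]$ form a torus in the cover, and
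the $x_2$-cycle of length $N$ is nonzero in the first homology of this
torus. The boundary of any cell of the first relator is congruent mod $p$
to this cycle. So $G$ is defective, by Remark~\ref{r:torus}.
\end{proof}

The other lemma uses the Lyndon--Hochschild--Serre spectral sequence of an
extension $1\to\bbZ_p\to E\to\Delta\to1$ of pro-$p$ groups, which has only
two rows. Suppose that some homomorphism $E\to\bbZ/\bfp$ is surjective on
$\bbZ_p$, and let $t\in H^1(E)$ be its reduction mod $p$. Then the
spectral sequence collapses. Moreover $t^2=0$, since for $p=2$ the class
$t$ lifts to $\bbZ/4$. Hence
\begin{equation}
\label{e:ext}
H^*(E)\cong H^*(\Delta)\otimes\Lambda(t).
\end{equation}
When the extension class is nonzero mod $p$, the term $E_\infty^{1,1}$
obstructs generation in degree one. The same obstruction appears in
\cite[\S3]{AGKM}, where Merkurjev's theorem is used to show that it
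vanishes for the Frattini extension of a maximal pro-$2$ Galois group.

\begin{proof}[Proof of Lemma~\ref{l:nonfreebase}]
First we find a homomorphism $\chi\colon\Delta\to\bbZ_p$ and a class
$b\in H^1(\Delta)$ such that $\bar\chi\cup b\ne0$, where $\bar\chi$ is the
reduction of $\chi$. Since $\Delta$ is not free, it has a free factor of
kind (ii) or (iii). This factor is a retract, so it is enough to find
$\chi$ and $b$ there. For $D_{q,d}$ we take any surjection $\chi$ and use
the nondegeneracy of the cup product. For $\bbZ_p\rtimes_\theta\Delta'$ we
take a surjection $\chi$ factoring through $\Delta'$, and we take $b=t$ as
in \eqref{e:ext}.

The group $\Delta$ is the maximal pro-$p$ Galois group of an extension of
$K$. By Kummer theory, $b$ lifts to a continuous cocycle $\tilde b$ with
values in $\bbZ_p$, on which $\Delta$ acts through $\theta$. Modulo $\bfp$
this cocycle is a homomorphism, so $b^2=0$. Let
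\[
c(g,h)=\chi(g)\,\theta(g)\,\tilde b(h)
\]
be the $2$-cocycle $\chi\cup\tilde b$. For $\lambda\in\bbZ_p$, let
$E_\lambda$ be the set $\bbZ_p\times\Delta$ with the group law
\[
(u,g)(v,h)=\bigl(u+\theta(g)v+\lambda c(g,h),\ gh\bigr).
\]
In particular $E_0=\bbZ_p\rtimes_\theta\Delta$.

Let $\lambda\ge n$ be a power of $p$, so that $\bfp\mid\lambda$. The map
$(u,g)\mapsto u\bmod\bfp$ is a homomorphism on both $E_0$ and $E_\lambda$.
By \eqref{e:ext} these groups have isomorphic cohomology rings. They also
have the same quotient by the normal subgroup $\lambda\bbZ_p$, which
consists of $\lambda$-th powers and so lies in the $n$-th Zassenhaus
subgroup of each. Thus $E_\lambda$ is an $n$-deformation of $E_0$.

The map $(u,g)\mapsto(\lambda u,g)$ embeds $E_1$ in $E_\lambda$ as an open
subgroup. In the spectral sequence for $E_1$, the generator $t$ of
$H^1(\bbZ_p)$ satisfies $d_2(t)=\pm\bar\chi\cup b\neq0$. Hence every class
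in $H^1(E_1)$ is inflated from $\Delta$, and so is every cup product of
two such classes. But
\[
d_2^{1,1}(b\otimes t)=\pm\, b\cup\bar\chi\cup b=0,
\]
so that $E_\infty^{1,1}\ne0$. The inflation map $H^2(\Delta)\to H^2(E_1)$
is therefore not surjective, and $E_\lambda$ is defective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:galois}]
Freeness and the Demu\v skin property are both determined by the
cohomology ring. Free groups and infinite Demu\v skin groups are
Bloch--Kato (see \cite[I.4]{Se} and \cite[\S2.2]{BQ}). This gives the
first assertion.

Now assume that $\Gamma$ is neither free nor Demu\v skin. We may suppose
that $n\ge3$. We claim that $\Gamma=\Gamma_1*\Gamma_2$, where $\Gamma_1$
has a defective $n$-deformation $G_1$ and $\Gamma_2$ may be trivial. If
$\Gamma$ has a factor of kind (iii), this follows from
Lemmas~\ref{l:freebase} and \ref{l:nonfreebase}. If not, then $\Gamma$ has
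a factor of kind (ii) and at least one further factor, and
Proposition~\ref{p:deform} applies to the product of these two.

Put $G=G_1*\Gamma_2$. In positive degrees the cohomology ring of a free
product is the direct product of the rings of the factors
\cite[IV.1]{NSW}. The $n$-th Zassenhaus quotient of a free product depends
only on those of the factors. So $G$ is an $n$-deformation of $\Gamma$.

Let $U_1$ be an open subgroup of $G_1$ whose second cohomology is not
spanned by cup products, and let $U$ be its preimage under the retraction
$G\to G_1$. Then $U$ is open in $G$, and the restriction
$H^*(U)\to H^*(U_1)$ is a surjective ring homomorphism. Therefore $H^2(U)$
is not spanned by cup products, and $G$ is defective.

It remains to compare the Lie algebras. The cohomology ring of a group of
elementary type is Koszul \cite[Theorem~A]{MPQT}. If a finitely generated
pro-$p$ group $G$ has Koszul cohomology, then the graded algebra
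$\gr\bbF_p[[G]]$ is the quadratic dual of $H^*(G)$; this is contained in
the main theorem of \cite{PV} and its proof. Finally, $\gr G$ is the
restricted Lie subalgebra of $\gr\bbF_p[[G]]$ generated by the elements of
degree one \cite[Ch.~12]{DDMS}. Hence $H^*(G)\cong H^*(\Gamma)$ implies
$\gr G\cong\gr\Gamma$.
\end{proof}

\begin{remark}
The ring $H^*(\Gamma)$ is universally Koszul \cite{MPPT}. For odd $p$,
Blumer's theorem (in the restricted form recalled in \cite[\S2.4]{BQ})
then shows that $\gr G\cong\gr\Gamma$ is a Bloch--Kato Lie algebra. Thus,
among the Lie algebras of the Galois groups considered here, the
Bloch--Kato property passes from the Lie algebra to every group having it
only in the free and Demu\v skin cases.
\end{remark}

\end{document}
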